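# No volume measure on Wasserstein or Hellinger–Kantorovich space has Ricci curvature bounded below in dimension at least two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a Riemannian manifold of dimension at least two. We prove that every measure satisfying $\mathrm{CD}(K,\infty)$ on the Wasserstein space or the Hellinger–Kantorovich space over $M$ has nowhere dense support. In fact the Brunn–Minkowski inequality fails by an arbitrarily large factor in every open subset of the support. A special case is Chodosh's conjecture on the multidimensional entropic measure. For the Wasserstein space the restriction on the dimension is sharp.

## 1. Introduction

Let $(M,\mathsf d)$ be a connected, metrically complete Riemannian manifold of dimension $d$, possibly with boundary. Throughout, $(\mathscr X,\mathsf D)$ denotes either the Wasserstein space $(\mathcal P_2(M),W_2)$ or the Hellinger–Kantorovich space $(\mathcal M(M),\mathsf{HK})$ of finite measures [LMS].

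Both spaces are formally Riemannian, and there has been a long search for a volume measure and a Brownian motion on them. The candidates include the entropic measure [RS, S24], the Dirichlet–Ferguson measure [D22], Gaussian measures [RW], and the Gamma and multiplicative Lebesgue measures [DS25, DS26].

The first-order theory imposes no restriction on the measure. Every reference measure has a quadratic Cheeger energy, by Fornasier–Savaré–Sodini [FSS] for $W_2$ and by Dello Schiavo–Sodini [DS25] for $\mathsf{HK}$. The theory of $\mathrm{RCD}$ spaces would therefore apply as soon as one found a fully supported measure satisfying the Lott–Sturm–Villani condition $\mathrm{CD}(K,\infty)$ [LV, S06].

**Previous results.** The obstructions that I know of concern particular measures.

- Chodosh [C] proved that the entropic measure over $[0,1]$ satisfies no $\mathrm{CD}(K,\infty)$ condition. He conjectured the same over compact manifolds of higher dimension [C, §3]. He also noted that neither his result nor Gigli's heuristic argument against a natural volume [G] excludes other reference measures.
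- Dello Schiavo [D24] treated a class of purely atomic random measures with random weights. Their Brownian motions are not ergodic and violate Varadhan's formula.

Martin [M] studies a curvature-type condition for SDEs on $\mathcal P(M)$, but it is a condition on the driving vector fields rather than on a reference measure.

**New results.** We treat all reference measures at once. For $A,B\subset\mathscr X$, let $\operatorname{Mid}(A,B)$ be the set of all midpoints of pairs in $A\times B$.

**Theorem 1.** *Let $d\ge2$ and let $\mathscr O\subset\mathscr X$ be open and nonempty. Let $Q$ be a Borel measure on $\mathscr X$ that is finite on $\mathscr O$ and positive on every nonempty open subset of $\mathscr O$. Then for every $c>0$ there are compact sets $A,B\subset\mathscr O$ with*
$$Q(\operatorname{Mid}(A,B))<c\sqrt{Q(A)Q(B)}.$$
*For $\mathsf{HK}$, positivity is needed only on finitely many open balls, which do not depend on $Q$.*

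**Corollary 2.** *Let $d\ge 2$ and $K\in\mathbb R$.*

1. *A locally finite measure on $\mathscr X$ that satisfies $\mathrm{CD}(K,\infty)$ has nowhere dense support.*
2. *Chodosh's conjecture is true.*
3. *Suppose that $\partial M=\emptyset$ and that $Q$ is a fully supported probability measure on $\mathscr X$. Then its Cheeger energy cannot satisfy both the Bakry–Émery condition $\mathrm{BE}(K,\infty)$ and the Sobolev-to-Lipschitz property.*

**Theorem 3.** *Let $\partial M=\emptyset$ and $d\ge1$. Then $\mathcal P_2(M)$ carries a fully supported, locally finite measure satisfying $\mathrm{CD}(K,\infty)$ for some $K$ if and only if $d=1$.*

The conclusion "nowhere dense" is close to optimal for $W_2$. If $M$ is closed, the $N$-point empirical measures form the quotient $M^N/S_N$. This quotient satisfies a CD condition and is $\delta$-dense for large $N$. The last sentence of Theorem 1 shows that $\mathsf{HK}$ has no such approximations. The case of $\mathsf{HK}$ with $d=1$ is not decided here.

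**Idea of the proof.** We construct a finite procedure that repeatedly replaces a measure by its midpoint with a target. Each target need only be known to a fixed accuracy. Nevertheless, the procedure keeps an arbitrarily small quantity of mass trapped in a small ball, and lets no other mass in.

Let $\mathscr A_t$ be the set of admissible measures whose trapped mass lies in $(0,t]$. The procedure maps $\mathscr A_t$ into itself. A Brunn–Minkowski inequality would give $Q(\mathscr A_t)\ge c'\sqrt{Q(\mathscr A_t)}$ with $c'$ independent of $t$. This is impossible, because $\mathscr A_t\downarrow\emptyset$.

The difficulty is to control optimal transport in a region that carries almost no mass. When $d\ge2$, a nearly empty slab can be stretched in a controlled way by placing a little mass far away along the slab. This cannot be done when $d=1$.

Standard facts on optimal transport are taken from [V].

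## 2. The Euclidean construction

Let $\gamma$ be an optimal plan in $\mathbb R^d$ for the quadratic cost. Call a pair $(x,y)$ *compatible* with $\gamma$ if
$$(x-x')\cdot(y-y')\ge0\qquad\text{for all }(x',y')\in\operatorname{supp}\gamma .$$
Put $C_\gamma=\operatorname{conv}\{x':(x',0)\in\operatorname{supp}\gamma\}$. A compatible pair satisfies $(x-x')\cdot y\ge0$ for all $x'\in C_\gamma$. Hence, for compatible pairs,
$$x\in\operatorname{int}C_\gamma\ \text{ or }\ x+y\in C_\gamma\quad\Longrightarrow\quad y=0. \tag{1}$$

Given plans $\gamma_1,\dots,\gamma_J$, a *tracer* is a sequence $x^0,\dots,x^J$ with $x^j=(x^{j-1}+y^j)/2$, where the $j$-th pair $(x^{j-1},y^j)$ is compatible with $\gamma_j$. A tracer describes a possible motion of a particle of negligible mass.

Let $\Delta$ be the transport distance for the cost $|x-y|\wedge1$. It metrizes weak convergence. Set
$$V=B(0,\tfrac14),\qquad L=8(d+1),\qquad \kappa\big((x,y),(x',y')\big)=2x\cdot y'-x\cdot y-x'\cdot y' .$$
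The function $\kappa$ and part (d) below are needed only for $\mathsf{HK}$.

**Proposition 4.** *Let $d\ge2$. There are a compact set $\mathcal G$ of probability measures on the sphere of radius $\sqrt d$, a number $\varepsilon\in(0,\frac14)$, and a closed ball $U\subset V$ centred at $0$, with the following property.*

*Let $\mu_0\in\mathcal P_2(\mathbb R^d)$ satisfy $\Delta(\mu_0,\mathcal G)\le\varepsilon$ and $\mu_0(V)\le\varepsilon/4$. Then there are $J>d+1$ and probability measures $\nu_1,\dots,\nu_J$ as follows. With $H=2^J$, the measure $\nu_j$ is supported in $\bar B(0,2^{1-j}H)$, and $\nu_j=\delta_0$ for $j>d+1$. Recursively, the optimal plan $\gamma_j$ from $\mu_{j-1}$ to $\nu_j$ is unique, and we let $\mu_j$ be the midpoint of $\mu_{j-1}$ and $\nu_j$. Moreover:*

*(a) $\Delta(\mu_J,\mathcal G)<\varepsilon$.*

*(b) $2^{1-j}U\subset\operatorname{int}C_{\gamma_j}$ for every $j$.*

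*(c) Every tracer with $x^J\in\bar V$ has $x^0\in V$.*

*(d) For $p=(x,y)\in\operatorname{supp}\gamma_j$, let*
$$F_j(p)=\inf_{\tilde p}\ \sup_{p'\in\operatorname{supp}\gamma_j}\big[\kappa(p,p')+\kappa(p',\tilde p)\big],$$
*where $\tilde p$ ranges over the $j$-th pairs of tracers ending in $\bar V$. There are $C_0\ge0$ and a continuous function $h\ge0$ with $\int_{|x|<H/2}h\,d\mu_1>(d+1)C_0$ such that*
$$F_1\ge-C_0\ \text{ if }|x|\le L,\qquad F_2\ge h(x)-C_0,$$
$$F_j\ge-C_0\ \text{ for }2<j\le d+1,\qquad F_j\ge0\ \text{ for }j>d+1 .$$

*Proof.* **Step 1: the model measures.** For $\sigma\in\{\pm1\}^d$, let $\Omega_\sigma$ be the part of $B(0,2\sqrt d)$ in the open orthant with signs $\sigma$. Let $\bar w$ be the uniform probability vector on $\{\pm1\}^d$. Let $\mathcal W$ be the set of probability vectors $w$ with $\|w-\bar w\|_2\le2^{-d-1}$. All their entries are at least $2^{-d-1}$. For $O\in\mathrm O(d)$ and $w\in\mathcal W$, put
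$$\mu_{O,w}=\sum_\sigma w_\sigma\delta_{O\sigma},\qquad \beta_{O,w}=\sum_\sigma w_\sigma\operatorname{Unif}(O\Omega_\sigma).$$
Let $\mathcal G$ be the set of all $\mu_{O,w}$.

Let $P_Ow$ be the vector of masses that $\beta_{O,w}$ gives to the coordinate orthants. In $L^2(B(0,2\sqrt d))$, the map $P_O$ is the orthogonal projection from the functions constant on each $O\Omega_\sigma$ to the functions constant on each $\Omega_\sigma$.

Since $d\ge2$, there is a compact set $\mathcal R\subset\mathrm O(d)$ of positive Haar measure whose elements have no column parallel to a coordinate axis. For $O\in\mathcal R$ the two function spaces share only the constants, because their functions jump across different hyperplanes. By compactness there is $\lambda<1$ with
$$\|P_Ow-\bar w\|_2\le\lambda\|w-\bar w\|_2\qquad(O\in\mathcal R). \tag{2}$$
Fix $0<m<(1-\lambda)2^{-d-1}$ and put $\nu_{O,w}=m\delta_0+(1-m)\beta_{O,w}$.

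**Step 2: the choice of $\varepsilon$.** For $\mu\in\mathcal P_2(\mathbb R^d)$, the optimal plan $\gamma$ from $\mu$ to $\nu_{O,w}$ is unique. Indeed, all optimal plans are supported in $\{x\in\partial\psi(y)\}$ for a single convex function $\psi$, which is finite on $B(0,2\sqrt d)$. This determines the part of $\gamma$ with $y\ne0$, and the first marginal determines the rest.

We claim that for small $\varepsilon$, uniformly in $(O,w)$,
$$\Delta(\mu,\mu_{O,w})\le\varepsilon\quad\Longrightarrow\quad \bar B(0,\tfrac12)\subset C_\gamma. \tag{3}$$
Otherwise, take counterexamples with $\varepsilon\to0$ and with $(O,w)$ convergent. By stability of optimal plans, their plans converge to the optimal plan from $\mu_{O,w}$ to $\nu_{O,w}$. That plan has potential $\psi(y)=\max_\sigma O\sigma\cdot y$, and it has an atom of mass $mw_\sigma$ at each point $(O\sigma,0)$.

All the targets give mass $O(t^d)$ to $\{0<|y|<t\}$. So the supports of the approximating plans contain points $(x,0)$ with $x$ tending to any prescribed vertex $O\sigma$. Their convex hull eventually contains $\bar B(0,\frac12)$. This proves (3), and we fix such an $\varepsilon<\frac14$.

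**Step 3: constants and coordinates.** Fix a power of two $S\ge8\sqrt d/\varepsilon$. Choose $b>0$ so small that $\eta=32Sb$ satisfies
$$\sqrt d\,(d+1)\eta<\tfrac14 .$$
We also require the following. For every $O$ and every $|x|\ge\frac14$, a Haar-uniform $R\in\mathcal RO^{-1}$ satisfies $\min_i|(Rx)_i|\le2b$ with probability at most $\varepsilon/4$. Put $U=\bar B(0,b/4)$. None of these choices depends on $\mu_0$.

Now fix $\mu_0$, and choose $(O,w)$ with $\Delta(\mu_0,\mu_{O,w})\le\varepsilon$. Let $\gamma$ and $\psi$ be as in Step 2, and let $(X,Y)$ have law $\gamma$. Let $Z_i$ be the set of vectors $\zeta$ with $\zeta_i=0$ and all other coordinates equal to $\pm1$. These vectors are nonzero because $d\ge2$.

By Fubini's theorem, for almost every $(R,s)\in\mathrm O(d)\times(1,2)$ the function $\psi$ is differentiable at all the points $sR^{-1}\zeta$. Also, a positive proportion of the $R\in\mathcal RO^{-1}$ satisfy
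$$\mu_0\{x\notin V:\min_i|(Rx)_i|\le2b\}\le\varepsilon/4 .$$
The proposition is invariant under $\mathrm O(d)$. After applying a suitable $R$, we may therefore assume that $O\in\mathcal R$, that $\psi$ is differentiable at all points $s\zeta$ for some $s\in(1,2)$, and that
$$\mu_0\{\min_i|x_i|\le2b\}\le\varepsilon/2. \tag{4}$$

**Step 4: the targets.** Let $\Lambda$ be a large power of two and set $H=S\Lambda=2^J$. In the rest of the proof, $o(1)$ refers to $\Lambda\to\infty$. Let $g$ be odd, continuous and nondecreasing, with $g=0$ on $[0,b]$ and $g=H$ on $[2b,\infty)$. Put $\xi=X+\Lambda Y$ and
$$Y^1=\Lambda Y,\qquad Y^{i+1}=g(\xi_i)\mathbf e_i\quad(1\le i\le d),\qquad Y^j=0\quad(j>d+1),$$
$$X^0=X,\qquad X^j=X^{j-1}+Y^j .$$
Let $\nu_j$ be the law of $2^{1-j}Y^j$. Note that $|Y^j|\le H$.

The law of $(X^{j-1},Y^j)$ is the unique optimal plan between its marginals. For $j=1$ this follows from Step 2. For $j>1$ it holds because $Y^j$ is the gradient of a $C^1$ convex function evaluated at $X^{j-1}$. Thus $\gamma_j$ is the law of $2^{1-j}(X^{j-1},Y^j)$, and $\mu_j$ is the law of $2^{-j}X^j$. From now on we use the dilated, capital-letter coordinates, also for tracers.

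For $\zeta\in Z_i$ and $t\in\{\pm b/2,\pm3b\}$, the support of the law of $\xi$ contains a point
$$\Lambda s\zeta+t\mathbf e_i+o(1). \tag{5}$$
To see this, take $y=s\zeta+\Lambda^{-1}(t\mathbf e_i-\nabla\psi(s\zeta))$. There is $x$ with $(x,y)\in\operatorname{supp}\gamma$, because $\beta_{O,w}$ has positive density and $\partial\psi$ is locally bounded. Differentiability gives $x\to\nabla\psi(s\zeta)$, so $x+\Lambda y$ has the form (5).

Follow these points to step $i+1$, which stretches direction $i$. They give pairs $(X',Y')$ in the support of that step, which we call *sensors*. They satisfy
$$X'_i=t+o(1),\qquad H\le|X'_l|\le2H\ \ (l<i),\qquad \Lambda\le|X'_l|\le 2H\ \ (l>i),$$
and all choices of signs for the coordinates $l\ne i$ occur. Moreover $Y'=0$ if $t=\pm b/2$, and $Y'=\pm H\mathbf e_i$ if $t=\pm3b$.

**Step 5: proof of (a).** Let $w'$ be the law of the sign vector of $\xi$, with $\operatorname{sgn}0=1$. On $\{Y\neq0\}$ this sign vector converges almost surely to that of $Y$. So
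$$w'=(1-m)P_Ow+mw''+o(1)$$
for a probability vector $w''$. Since $\|w''-\bar w\|_2\le1$, (2) and the choice of $m$ give $w'\in\mathcal W$ for large $\Lambda$.

If $\min_i|\xi_i|\ge2b$, then $X^J/H=\operatorname{sgn}\xi+\xi/H$. By (4), this condition fails with probability at most $\varepsilon/2+o(1)$. Hence
$$\Delta(\mu_J,\mu_{I,w'})\le \varepsilon/2+2\sqrt d/S+o(1)<\varepsilon .$$

**Step 6: proof of (b).** Suppose a set has, in each orthant, a point whose coordinates all exceed $t$ in absolute value. Comparing support functions shows that its convex hull contains $[-t,t]^d$ in its interior.

For $j=1$, (b) follows from (3). For $2\le j\le d+1$, apply the preceding observation to the sensors with $t=\pm b/2$. For $j>d+1$, the support of the law of $X^{d+1}$ has in each orthant a point whose coordinates all exceed $H$ in absolute value. So the dilated set $C_{\gamma_j}$ contains $[-H,H]^d$.

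**Step 7: proof of (c).** Let $(\tilde X,\tilde Y)$ be compatible with step $i+1$. Suppose that $\tilde Z=\tilde X+\tilde Y$ satisfies
$$|\tilde Z_l|\le H/2\ \ (l\le i),\qquad |\tilde Z_l|\le\Lambda/2\ \ (l>i). \tag{6}$$
We claim that
$$|\tilde X_i|\le4b,\qquad |\tilde Y_i|\le H,\qquad |\tilde Y_l|\le\eta\ \ (l\ne i). \tag{7}$$
Choose a sensor with $t=3b$ such that $X'_l\tilde Y_l\ge0$ for all $l\neq i$. For these $l$,
$$\tilde Y_l(\tilde X_l-X'_l)\le\tilde Y_l\tilde Z_l-|\tilde Y_l||X'_l|\le-\tfrac\Lambda2|\tilde Y_l| .$$
Compatibility therefore gives
$$(H-\tilde Y_i)(X'_i-\tilde X_i)\ge\tfrac\Lambda2\sum_{l\ne i}|\tilde Y_l|\ge0. \tag{8}$$
The two factors on the left have sum $H+X_i'-\tilde Z_i>0$, so both are nonnegative. Hence $\tilde Y_i\le H$ and $\tilde X_i\le4b$. The sensors with $t=-3b$ give the opposite bounds. The left side of (8) is then at most $16Hb$, so $\sum_{l\neq i}|\tilde Y_l|\le32Sb=\eta$. This proves (7).

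Now let $\tilde X^0,\dots,\tilde X^J$ be a dilated tracer with $|\tilde X^J|\le H/4$. By (1) and Step 6, working backwards, $\tilde Y^j=0$ for $j>d+1$.

Next apply (7) successively for $i=d,\dots,1$. The coordinates already treated stay below $(d+1)\eta$ in absolute value, and the others stay below $H/4+d\eta$. So (6) holds at every stage. We obtain $|\tilde X^1|\le\sqrt d(d+1)\eta<\frac14$. By (1) and (3), $\tilde Y^1=0$. Thus $\tilde X^0\in V$.

**Step 8: proof of (d).** In dilated coordinates, $\kappa$ is multiplied by $4^{j-1}$. For $j=1$ and for $j>d+1$ we have just shown that $\tilde Y^j=0$. Taking $p'=p$ gives $F_j(x,y)\ge-x\cdot y$. This is at least $-LH$ when $j=1$ and $|x|\le L$, and it equals $0$ when $j>d+1$.

At step $i+1$, write $p=(X,g(X_i)\mathbf e_i)$. Take for $p'$ a sensor with $t=\pm3b$ and $tX_i\ge0$. Then
$$\kappa(p,p')\ge2H|X_i|-H|X_i|-4bH .$$
By (7) and the bounds on the sensors, every coordinate product in $\kappa(p',\tilde p)$ is $O(H)$, uniformly in $\Lambda$ and in the tracer.

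The bounds in (d) therefore hold with $C_0=O(H)$ and $h(x)=H|x_1|/2$. Finally, since $|Y|<S$,
$$\int_{|x|<H/2}h\,d\mu_1=\tfrac H4\,\mathbb E\big[|\xi_1|;\,|\xi|<S\Lambda\big]=\tfrac14H\Lambda\big(\mathbb E|Y_1|+o(1)\big).$$
This exceeds $(d+1)C_0$ for large $\Lambda$. ∎

## 3. Midpoints near a finitely supported measure

### Lifting midpoints

For $\mathsf{HK}$, let $\mathsf Z$ be the metric cone over $M$, with distance
$$\mathsf d_{\mathsf Z}([x,u],[y,v])^2=u^2+v^2-2uv\cos(\mathsf d(x,y)\wedge\pi).$$
By definition, $\mathsf{HK}(\rho,\chi)^2$ is the minimum of $\int\mathsf d_{\mathsf Z}^2\,d\alpha$ over measures $\alpha$ on $\mathsf Z^2$ with $x_\#(u^2\alpha)=\rho$ and $y_\#(v^2\alpha)=\chi$. For $W_2$, let $\mathsf Z=M$, write $[x,1]=x$, and always take $u=v=1$.

If $f:M\to[0,1]$ is $1$-Lipschitz, then $[x,u]\mapsto uf(x)$ is $2$-Lipschitz on $\mathsf Z$. So in both cases
$$\big|\|f\|_{L^2(\rho)}-\|f\|_{L^2(\chi)}\big|\le2\mathsf D(\rho,\chi). \tag{9}$$

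For a tuple $e=(x,z,y,u,v)\in M^3\times[0,2]^2$, write $\theta=\mathsf d(x,y)$ and $\ell=\mathsf d_{\mathsf Z}([x,u],[y,v])$.

**Lemma 5.** *Let $\rho'$ be a midpoint of $\rho,\chi\in\mathscr X$. There is a finite measure $\alpha$ on tuples, called a lift, with*
$$x_\#(u^2\alpha)=\rho,\qquad z_\#\alpha=\rho',\qquad y_\#(v^2\alpha)=\chi,\qquad \int\ell^2\,d\alpha=\mathsf D(\rho,\chi)^2 .$$
*For all $e,\tilde e\in\operatorname{supp}\alpha$, the point $[z,1]$ is a midpoint of $[x,u]$ and $[y,v]$, and*
$$\ell^2+\tilde\ell^2\le\mathsf d_{\mathsf Z}([x,u],[\tilde y,\tilde v])^2+\mathsf d_{\mathsf Z}([\tilde x,\tilde u],[y,v])^2. \tag{10}$$
*For $W_2$, the pairs $(x,y)$ form a $\mathsf d^2$-cyclically monotone set. For $\mathsf{HK}$, we have $\theta\le\pi/2$, $u^2+v^2+2uv\cos\theta=4$, and*
$$(uv\cos\theta)(\tilde u\tilde v\cos\tilde\theta)\ge u^2\tilde v^2\cos^2\big(\mathsf d(x,\tilde y)\wedge\tfrac\pi2\big). \tag{11}$$

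*Proof.* Glue optimal plans for $(\rho,\rho')$ and $(\rho',\chi)$ into a measure on $\mathsf Z^3$. For $\mathsf{HK}$ this is possible by [LMS, Lemma 7.11]. Equality holds in the $L^2$ triangle inequality. So the outer pair is optimal, and the middle point is almost everywhere a midpoint. This settles the case of $W_2$.

For $\mathsf{HK}$ we use the duality formula [LMS, Theorems 6.3 and 7.20]:
$$\mathsf{HK}(\rho,\chi)^2=\sup\Big\{\int(1-\sigma_0)\,d\rho+\int(1-\sigma_1)\,d\chi\Big\}.$$
The supremum is over bounded positive continuous functions with $\sigma_0(x)\sigma_1(y)\ge\cos^2(\mathsf d(x,y)\wedge\frac\pi2)$. The duality gap is the integral, against our plan, of the sum of nonnegative terms
$$\big(u\sqrt{\sigma_0(x)}-v\sqrt{\sigma_1(y)}\big)^2+2uv\big(\sqrt{\sigma_0(x)\sigma_1(y)}-\cos(\theta\wedge\pi)\big).$$
Along a suitable maximizing sequence, both terms tend to $0$ almost everywhere. Hence $\theta\le\pi/2$ almost everywhere on $\{uv>0\}$, and both $u^2\sigma_0(x)$ and $v^2\sigma_1(y)$ tend to $uv\cos\theta$. The constraint on $\sigma_0(x)\sigma_1(\tilde y)$ now gives (11). Inequality (10) follows from (11) and the arithmetic–geometric mean inequality.

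The radius $t$ of the midpoint satisfies $4t^2=u^2+v^2+2uv\cos\theta$. Discard the part where $t=0$, on which $u=v=0$. Divide all radii by $t$ and multiply the measure by $t^2$. Put $x=z$ if $u=0$, and $y=z$ if $v=0$. All the asserted conditions are closed, so they hold on the support. ∎

Note that $z$ lies on a shortest path from $x$ to $y$.

### Blow-up

Choose a finitely supported measure $\rho^*=a\delta_o+\rho^\circ$ in $\mathscr O$, where $a>0$, $o\notin\partial M$ and $\rho^\circ(\{o\})=0$. Such measures are dense in $\mathscr X$. Identify $T_oM$ with $\mathbb R^d$. Let $\mathsf B$ be a normal ball about $o$ whose radius is less than $1$ and less than half the distance to $\operatorname{supp}\rho^\circ$.

For small $r>0$ we use the following notation.

- For $x\in\mathsf B$, put $\bar x=r^{-1}\exp_o^{-1}x$.
- For a bounded set $E\subset\mathbb R^d$, put $E^r=\exp_o(rE)$.
- $\Theta_r\rho$ is the law of $\bar x$ under the normalized restriction of $\rho$ to $\mathsf B$.
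- For a compactly supported probability measure $\nu$ on $\mathbb R^d$, put $I_r\nu=a\,(\exp_o(r\,\cdot))_\#\nu+\rho^\circ$.

Suppose $\mathsf D(\rho,\rho^*)=O(r)$ as $r\to0$. Then $\rho(\mathsf B)\to a$. Inequality (9), with $f=\operatorname{dist}(\cdot,\operatorname{supp}\rho^*)\wedge1$, gives
$$\int|x|^2\,d\Theta_r\rho\le\frac{4\,\mathsf D(\rho,\rho^*)^2}{r^2\rho(\mathsf B)}. \tag{12}$$

Now let $r=r_n\to0$. Let $\rho_n'$ be a midpoint of $\rho_n$ and $\chi_n$, with lift $\alpha_n$. Assume that
$$\mathsf D(\rho_n,\rho^*)=O(r),\qquad \Theta_r\rho_n\to\mu,\qquad \mathsf D(\chi_n,I_r\nu)\le r^3 .$$
Call a sequence or subsequence $e_n\in\operatorname{supp}\alpha_n$ *local* if its three points in $\mathsf Z$ lie within $O(r)$ of $[o,1]$. Its *limit* is $\lim(\bar x_n,\bar y_n)$, when this exists. The rescaled metric of $\mathsf Z$ near $[o,1]$ converges to a Euclidean metric, so along local sequences $\bar z_n-(\bar x_n+\bar y_n)/2\to0$.

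**Lemma 6.** *After passing to a subsequence, there is an optimal plan $\gamma$ from $\mu$ to $\nu$ with the following properties.*

*(i) If $\bar z_n$ is bounded, then $e_n$ is local.*

*(ii) Under the normalized restriction of $\alpha_n$ to $\{z\in\mathsf B\}$, the pair $(\bar x,\bar y)$ converges in law to $\gamma$. In particular $\Theta_r\rho'_n\to(\frac{x+y}2)_\#\gamma$, and every point of $\operatorname{supp}\gamma$ is the limit of a local sequence.*

*(iii) Limits of local sequences are compatible with $\gamma$.*

*(iv) If $u_n>0$ and $\bar x_n$ converges to a point of $\operatorname{int}C_\gamma$, then $e_n$ is local.*

*For $\mathsf{HK}$, put $\omega(e)=u^{-2}\exp(\mathsf d(o,x)^2-\mathsf d(o,z)^2)$. Then also:*

*(v) If $e_n,\tilde e_n$ are local with limits $p,\tilde p$, then*
$$\liminf r^{-2}\log\frac{\omega(e_n)}{\omega(\tilde e_n)}\ge\kappa(p,\tilde p).$$

*(vi) If $u_n>0$ and $\bar x_n$ is bounded, then $v_n\cos\theta_n\ge(1-o(1))u_n$. If moreover $\operatorname{dist}(y_n,\operatorname{supp}I_r\nu)=O(r)$, then $e_n$ is local.*

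*Proof.* We have $\mathsf D(\rho_n',\rho^*)=O(r)$ and $\int\ell^2d\alpha_n=O(r^2)$. By (9) and Chebyshev's inequality, for each atom $o'$ of $\rho^*$ there are tuples in $\operatorname{supp}\alpha_n$ whose three points lie within $O(r)$ of $[o',1]$. Call them *reference tuples* at $o'$.

*(i)* This is a simple form of the Monge–Mather shortening argument [V, Chapter 8]. Apply (10) with a reference tuple at $o$. The triangle inequality through $[z_n,1]$ gives $\ell_n^2\le2(\ell_n/2+O(r))^2$. So $\ell_n=O(r)$, uniformly for $\bar z_n$ in a bounded set.

*(v)* Write $p=(x,y)$, $\tilde p=(\tilde x,\tilde y)$ and $q=v/u$. Then $q_n,\tilde q_n\to1$, and (11) gives
$$r^{-2}\log(q_n/\tilde q_n)\ge\tfrac12|x-y|^2+\tfrac12|\tilde x-\tilde y|^2-|x-\tilde y|^2+o(1).$$
By symmetry, $\log(q_n/\tilde q_n)=O(r^2)$. Since $u^{-2}=(\frac{1+q}2)^2-q\sin^2\frac\theta2$, it follows that
$$\log(u_n^{-2}/\tilde u_n^{-2})=\log(q_n/\tilde q_n)-\tfrac14(\theta_n^2-\tilde\theta_n^2)+o(r^2).$$
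The lower limit in (v) is therefore at least
$$\tfrac14|x-y|^2+\tfrac34|\tilde x-\tilde y|^2-|x-\tilde y|^2+|x|^2-\tfrac14|x+y|^2-|\tilde x|^2+\tfrac14|\tilde x+\tilde y|^2 ,$$
which equals $\kappa(p,\tilde p)$.

*(ii) and (iii)* By (12), the laws of $\bar z$ are tight. By (i), the pair $(\bar x,\bar y)$ is defined with probability tending to one, its laws are tight, and $u,v\to1$ in probability. Let $\gamma$ be a subsequential limit law.

Applying (9) to rescaled compactly supported Lipschitz functions shows that $\Theta_r\chi_n\to\nu$. The marginals of $\gamma$ are thus dominated by $\mu$ and $\nu$. Since all these measures are probability measures, the marginals equal $\mu$ and $\nu$.

Any finite family of limits of local sequences, taken along a common subsequence, is cyclically monotone. For $W_2$ this is inherited from $\alpha_n$. For $\mathsf{HK}$ it follows by summing (v) around a cycle. This proves (iii). It also proves that $\gamma$ is optimal, since its marginals have finite second moments.

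*(vi)* The first claim is (11) with a reference tuple at $o$. For the second, pass to a subsequence along which $y_n$ tends to an atom $o'$ of $\rho^*$. Inequality (11), with a reference tuple at $o'$ in the first position, gives $u_n\cos\theta_n\ge(1-o(1))v_n$. Together the two inequalities force $\theta_n\to0$, so $o'=o$. Hence $\bar y_n$ and $\bar z_n$ are bounded, and (i) applies.

*(iv)* By (i) it suffices to prove that $\theta_n=O(r)$. Suppose that $\theta_n/r\to\infty$ along a subsequence. Let $x=\lim\bar x_n$. Let $\mathbf n$ be a subsequential limit of the initial directions of shortest paths from $x_n$ to $y_n$.

Since $x\in\operatorname{int}C_\gamma$, there is $(\tilde x,0)\in\operatorname{supp}\gamma$ with $(\tilde x-x)\cdot\mathbf n>0$. Then $|\tilde x-x-T\mathbf n|<T$ for some large $T$. Let $\tilde e_n$ be local with limit $(\tilde x,0)$. Passing through the point at distance $Tr$ along the path from $x_n$, we obtain
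$$\mathsf d(\tilde x_n,y_n)\le\theta_n-cr\qquad\text{for some }c>0 .$$
For $W_2$, (10) now gives $\theta_n^2\le(\theta_n-cr)^2+O(r^2)$. For $\mathsf{HK}$, we have $v_n>0$ by (vi). Multiplying (11) by the same inequality with the tuples exchanged gives
$$\cos\theta_n\ge(1-O(r^2))\cos(\theta_n-cr)=\cos\theta_n+cr\sin\theta_n-O(r^2).$$
In both cases $\theta_n=O(r)$, a contradiction. ∎

## 4. The trapping procedure in $\mathscr X$

Write $\hat\rho=\exp(-\mathsf d(o,\cdot)^2)\,\rho$. We measure the trapped mass by
$$N_r(\rho)=\frac{\rho(V^r)}a\quad\text{for }W_2,\qquad N_r(\rho)=\frac{\hat\rho(V^r)}{\hat\rho(B(0,L)^r)}\quad\text{for }\mathsf{HK}.$$
The admissible measures form the Borel set
$$\mathscr S_r=\big\{\rho:\ \mathsf D(\rho,\rho^*)\le\sqrt a\,Lr,\quad \Delta(\Theta_r\rho,\mathcal G)\le\varepsilon,\quad N_r(\rho)\le\varepsilon/4\big\}.$$
The second condition implies $\Theta_r\rho(B(0,L))\ge1-\varepsilon$, so $N_r$ is well defined there. Put $\vartheta=1$ for $W_2$, and $\vartheta=1-r^3$ for $\mathsf{HK}$.

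**Proposition 7.** *For all small $r$ there is a finite Borel partition $\mathscr S_r=\bigcup_k\mathscr S^k$, and for each $k$ a nonempty finite list of open balls $\mathscr B^k_1,\dots,\mathscr B^k_{J}$ (with $J$ depending on $k$), such that the following holds. If $\rho_0\in\mathscr S^k$ and $\rho_j\in\operatorname{Mid}(\{\rho_{j-1}\},\mathscr B_j^k)$ for $1\le j\le J$, then*
$$\rho_J\in\mathscr S_r,\qquad N_r(\rho_J)\le\vartheta N_r(\rho_0),\qquad \rho_0(U^r)>0\ \Rightarrow\ \rho_J(U^r)>0. \tag{13}$$
*All the balls and all the measures $\rho_j$ lie in $\mathscr O$.*

*Proof.* **Reduction to sequences.** The set
$$\mathcal C=\Big\{\mu:\ \int|x|^2d\mu\le8L^2,\quad \Delta(\mu,\mathcal G)\le\varepsilon,\quad \mu(V)\le\varepsilon/4\Big\}$$
is weakly compact. By (12), any sequence $\Theta_r\rho$ with $r\to0$ and $\rho\in\mathscr S_r$ is tight, and its limit points lie in $\mathcal C$.

Fix $\mu_0\in\mathcal C$ and take $\nu_j,\gamma_j,\mu_j$ from Proposition 4. Let $\mathscr B_j$ be the ball of radius $r^3$ about $I_r\nu_j$. We show that there is $\delta>0$ such that the conclusions hold whenever $r<\delta$, $\rho_0\in\mathscr S_r$ and $\Delta(\Theta_r\rho_0,\mu_0)<\delta$. A finite subcover of $\mathcal C$ then gives the proposition.

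It suffices to consider sequences with $r\to0$ and $\Theta_r\rho_0\to\mu_0$, and to prove the conclusions eventually along a subsequence. We suppress the sequence index. Let $\chi_j\in\mathscr B_j$ be the target used at step $j$, and let $\alpha_j$ be a lift of that step.

**Distance and shape.** The triangle inequality gives
$$\mathsf D(\rho_j,\rho^*)\le\tfrac12\mathsf D(\rho_{j-1},\rho^*)+\tfrac32\mathsf D(\chi_j,\rho^*),$$
$$\mathsf D(\chi_j,\rho^*)\le\sqrt a\,r\,2^{1-j}H\,\mathbf 1_{j\le d+1}+r^3 .$$
So all these measures lie within $O(r)$ of $\rho^*$, and hence in $\mathscr O$. Moreover
$$\mathsf D(\rho_J,\rho^*)\le\sqrt a\,r\big(L/2+3(d+1)+o(1)\big)<\sqrt a\,Lr .$$
Apply Lemma 6 successively for $j=1,\dots,J$. By uniqueness, the limiting plans are the $\gamma_j$. Thus $\Theta_r\rho_J\to\mu_J$, and Proposition 4(a) gives $\Delta(\Theta_r\rho_J,\mathcal G)<\varepsilon$ eventually. It remains to prove the last two claims in (13).

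**Trapped mass does not escape.** Put $U_0=U^r$ and
$$U_j=\{z:\ e\in\operatorname{supp}\alpha_j,\ u>0,\ x\in U_{j-1}\}.$$
These sets are $\sigma$-compact. If $\rho_{j-1}(U_{j-1})>0$, then $\rho_j(U_j)>0$.

By induction, the rescaled sets $U_j$ are uniformly bounded and their limit points lie in $2^{-j}U$. The inductive step uses Proposition 4(b), Lemma 6(iii) and (iv), and (1). Hence $U_J\subset U^r$ eventually.

**No mass enters.** Put $V_J=\overline{V^r}$ and
$$V_{j-1}=\{x:\ e\in\operatorname{supp}\alpha_j,\ z\in V_j\}.$$
By Lemma 6(i) and backward induction, these sets are compact and all the tuples involved are local. By Lemma 6(iii), chains of such tuples subconverge to tracers ending in $\bar V$. Proposition 4(c) therefore gives
$$V_0\subset V^r\quad\text{eventually}. \tag{14}$$
For $W_2$ we have $\rho_j(V_j)\le\rho_{j-1}(V_{j-1})$. Together with (14), this completes the proof in that case.

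**Relative decay for $\mathsf{HK}$.** Mass is no longer conserved, so we compare the growth of the trapped mass with that of the surrounding mass. We may assume that $\rho_J(V_J)>0$. Then $\rho_j(V_j)>0$ for all $j$.

Let $\hat\alpha_j=u^2\exp(-\mathsf d(o,x)^2)\,\alpha_j$. Its $x$-marginal is $\hat\rho_{j-1}$. On $\{u>0\}$ we have $\omega\hat\alpha_j=\exp(-\mathsf d(o,z)^2)\,\alpha_j$. Let $\omega_j$ be the maximum of $\omega$ over the tuples in $\operatorname{supp}\alpha_j$ with $z\in V_j$. Then
$$\hat\rho_j(V_j)\le\omega_j\,\hat\rho_{j-1}(V_{j-1}). \tag{15}$$
Along a subsequence, the maximizers converge to the $j$-th pair of a tracer ending in $\bar V$.

Put $L_0=L$ and $L_j=L_{j-1}+H\mathbf 1_{j\le d+1}+1$, and let $E_j=B(0,2^{-j}L_j)$. Then $E_J\subset E_0=B(0,L)$. Also $\mu_j(E_j)\ge\mu_0(E_0)\ge\frac34$. Define
$$G_j=\big\{e\in\operatorname{supp}\alpha_j:\ u>0,\ x\in E_{j-1}^r,\ \operatorname{dist}(y,\operatorname{supp}I_r\nu_j)\le2^{-j}r\big\}.$$
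By Lemma 6(vi), all sequences in $G_j$ are local. Consequently $z\in E_j^r$ on $G_j$ for small $r$.

By (9), $\chi_j$ gives mass $O(r^4)$ to the points at distance more than $2^{-j}r$ from $\operatorname{supp}I_r\nu_j$. By Lemma 6(vi), $u\le2v$ whenever $x\in E_{j-1}^r$ and $r$ is small. Therefore
$$\hat\alpha_j(G_j)=\hat\rho_{j-1}(E_{j-1}^r)-O(r^4)\in[a/2,\ a+o(1)].$$

Let $f=r^{-2}\log(\omega/\omega_j)$, and let $\tau_j$ be the lower limit of the $\hat\alpha_j$-averages of $f$ over $G_j$. By Lemma 6(v), $f$ is uniformly bounded on $G_j$. Since $\omega\ge\omega_j(1+r^2f)$,
$$\hat\rho_j(E_j^r)\ge\int_{G_j}\omega\,d\hat\alpha_j\ge\omega_j\big(1+r^2\tau_j-o(r^2)\big)\,\hat\rho_{j-1}(E_{j-1}^r). \tag{16}$$

To estimate $\tau_j$, consider a sequence in $G_j$ with limit $p\in\operatorname{supp}\gamma_j$. Compare it with the maximizers through a local sequence with arbitrary limit $p'\in\operatorname{supp}\gamma_j$. Two applications of Lemma 6(v) give $\liminf f\ge F_j(p)$ along the sequence.

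By Lemma 6(ii), every limit law of $(\bar x,\bar y)$ under the normalized measure $\hat\alpha_j|_{G_j}$ is supported in $\operatorname{supp}\gamma_j\cap\{x\in\bar E_{j-1}\}$. It also dominates the restriction of $\gamma_j$ to $\{x\in E_{j-1}\}$. Fatou's lemma, after Skorokhod representation, and Proposition 4(d) now give
$$\sum_{j=1}^J\tau_j\ge\int_{E_1}h\,d\mu_1-(d+1)C_0>0 .$$
Divide (15) by (16) and multiply over $j$. Using (14) and $E_J\subset E_0$, we obtain $N_r(\rho_J)\le(1-r^3)N_r(\rho_0)$ for small $r$. ∎

## 5. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Normalize $Q(\mathscr O)=1$. Suppose that, for some $c\in(0,1]$,
$$Q(\operatorname{Mid}(A,B))\ge c\sqrt{Q(A)Q(B)} \tag{17}$$
for all compact $A,B\subset\mathscr O$. The space $\mathscr X$ is Polish, and the midpoint set of two analytic sets is analytic. By inner regularity, (17) extends to analytic $A,B\subset\mathscr O$.

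Fix $r$ as in Proposition 7, and let $n$ be the number of pieces of the partition. For $0<t\le\varepsilon/4$, put
$$\mathscr A_t=\{\rho\in\mathscr S_r:\ \rho(U^r)>0,\ N_r(\rho)\le t\}.$$
Take $\mu\in\mathcal G$ and a small $s>0$. Then $I_r((1-s)\mu+s\delta_0)$ is an interior point of $\mathscr A_t$. Indeed, it satisfies all the defining inequalities strictly, and it gives no mass to the boundaries of the balls involved. Hence $Q(\mathscr A_t)>0$.

On the other hand $U\subset V$, so the sets $\mathscr A_t$ decrease to $\emptyset$. Thus
$$Q(\mathscr A_t)\to0\qquad\text{as }t\downarrow0. \tag{18}$$

Choose $k$ such that $A_0=\mathscr A_t\cap\mathscr S^k$ has measure at least $Q(\mathscr A_t)/n$. Define $A_j=\operatorname{Mid}(A_{j-1},\mathscr B^k_j)$. By Proposition 7, all the $A_j$ lie in $\mathscr O$, and $A_J\subset\mathscr A_{\vartheta t}$.

Let $c_1=c\min_{k,j}Q(\mathscr B_j^k)^{1/2}$. This number lies in $(0,1]$ and does not depend on $t$. By (17), $Q(A_j)\ge c_1Q(A_{j-1})^{1/2}$. Therefore
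$$Q(\mathscr A_{\vartheta t})\ge c_1^2\,Q(A_0)^{2^{-J}}\ge c_1^2\,n^{-1/2}\,Q(\mathscr A_t)^{1/2}. \tag{19}$$
Since $\mathscr A_{\vartheta t}\subset\mathscr A_t$, we get $Q(\mathscr A_t)\ge c_1^4/n$ for every $t$. This contradicts (18).

For $\mathsf{HK}$ we have $\vartheta<1$. Assume only that $Q$ is positive on the balls $\mathscr B_j^k$ and on one fixed ball inside $\mathscr A_{\varepsilon/4}$. Iterating (19) gives $\liminf_i Q(\mathscr A_{\vartheta^i\varepsilon/4})\ge c_1^4/n$, which again contradicts (18). ∎

*Proof of Corollary 2.* (1) Suppose that $\operatorname{supp}Q$ has an interior point. Then it contains an open ball $\mathscr O$ of finite measure and diameter at most $1$. Let $A,B\subset\mathscr O$ be compact sets of positive measure, and let $\Sigma_0,\Sigma_1$ be the normalized restrictions of $Q$ to them.

By $\mathrm{CD}(K,\infty)$, these two measures have a midpoint $\Sigma_{1/2}$ in $\mathcal P_2(\mathscr X)$ with
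$$\operatorname{Ent}_Q(\Sigma_{1/2})\le-\tfrac12\log Q(A)-\tfrac12\log Q(B)+|K|/8 .$$
The gluing argument of Lemma 5 shows that $\Sigma_{1/2}$ is concentrated on $\operatorname{Mid}(A,B)$. By Jensen's inequality, its entropy is at least $-\log Q(\operatorname{Mid}(A,B))$. This standard deduction, also used in [C], gives (17) with $c=e^{-|K|/8}$, contrary to Theorem 1.

(2) The entropic measure is the image of the Dirichlet–Ferguson measure under the conjugation map. That map is a continuous involution of $\mathcal P(M)$ [S24], and the Dirichlet–Ferguson measure has full support. So the entropic measure has full support, and (1) applies.

(3) The Cheeger energy is quadratic by [FSS, DS25]. By [AGS15], a metric probability space with quadratic Cheeger energy, the Sobolev-to-Lipschitz property and $\mathrm{BE}(K,\infty)$ satisfies $\mathrm{RCD}(K,\infty)$. It then satisfies $\mathrm{CD}(K,\infty)$, contrary to (1). ∎

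## 6. Dimension one

*Proof of Theorem 3.* By Corollary 2, it remains to construct measures for $M=\mathbb R$ and, after scaling, for $M=\mathbb R/\mathbb Z$. This part is an application of known results. A log-concave probability measure on a separable Hilbert space satisfies $\mathrm{CD}(0,\infty)$ [AGS08, Theorem 9.4.11], and indeed $\mathrm{RCD}(0,\infty)$ [ASZ].

*The line.* Quantile functions identify $\mathcal P_2(\mathbb R)$ with the closed convex cone of nondecreasing functions in $L^2(0,1)$. Let $(g_n)$ be dense in the unit ball of this cone, and let $(\xi_n)$ be independent standard exponential variables. The law of $\sum_n2^{-n}\xi_ng_n$ is log-concave, and its support is the whole cone.

*The circle.* Let $\mathcal K$ be the closed convex set of mean-zero functions $f\in L^2(\mathbb R/\mathbb Z)$ for which $s\mapsto s+f(s)$ is nondecreasing. Send $(c,f)\in(\mathbb R/\mathbb Z)\times\mathcal K$ to the law of $c+s+f(s)$ modulo $1$, where $s$ is uniform.

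On the circle, $W_2$ is the minimum over shifts of the $L^2$ distance between lifted quantile functions [DSS]. So our map identifies $\mathcal P(\mathbb R/\mathbb Z)$ with the metric quotient of $(\mathbb R/\mathbb Z)\times\mathcal K$ by the isometric circle action
$$t\cdot(c,f)=(c+t,\ f(\cdot+t)).$$

Take a smooth stationary centred Gaussian field with zero spatial mean, all of whose other Fourier modes have positive variance. Condition it to lie in $\mathcal K$, an event of positive probability. The resulting law is log-concave and shift-invariant. It has full support in $\mathcal K$, because trigonometric polynomials with $f'>-1$ are dense there. Its product with Lebesgue measure satisfies $\mathrm{RCD}(0,\infty)$ by tensorization [AGS15].

Finally, pass to the quotient as in [LV]. Lifting two measures to invariant measures preserves their entropies and their Wasserstein distance. Projecting a geodesic between the lifts gives a geodesic and does not increase entropy. So the quotient measure is fully supported and satisfies $\mathrm{CD}(0,\infty)$. ∎

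## References

- [AGS08] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.
- [AGS15] L. Ambrosio, N. Gigli, G. Savaré, Bakry–Émery curvature-dimension condition and Riemannian Ricci curvature bounds, *Ann. Probab.* 43 (2015).
- [ASZ] L. Ambrosio, G. Savaré, L. Zambotti, Existence and stability for Fokker–Planck equations with log-concave reference measure, *Probab. Theory Related Fields* 145 (2009).
- [C] O. Chodosh, A lack of Ricci bounds for the entropic measure on Wasserstein space over the interval, *J. Funct. Anal.* 262 (2012); arXiv:1111.0058.
- [D22] L. Dello Schiavo, The Dirichlet–Ferguson diffusion on the space of probability measures over a closed Riemannian manifold, *Ann. Probab.* 50 (2022).
- [D24] L. Dello Schiavo, Massive particle systems, Wasserstein Brownian motions, and the Dean–Kawasaki equation, arXiv:2411.14936.
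- [DS25] L. Dello Schiavo, G. E. Sodini, The Hellinger–Kantorovich metric measure geometry on spaces of measures, arXiv:2503.07802.
- [DS26] L. Dello Schiavo, G. E. Sodini, Essential self-adjointness for the generators of the Vershik and Gamma diffusions, arXiv:2612.13250.
- [DSS] J. Delon, J. Salomon, A. Sobolevski, Fast transport optimization for Monge costs on the circle, *SIAM J. Appl. Math.* 70 (2010).
- [FSS] M. Fornasier, G. Savaré, G. E. Sodini, Density of subalgebras of Lipschitz functions in metric Sobolev spaces and applications to Wasserstein Sobolev spaces, *J. Funct. Anal.* 285 (2023).
- [G] N. Gigli, Second order analysis on $(\mathcal P_2(M),W_2)$, *Mem. Amer. Math. Soc.* 216 (2012).
- [LMS] M. Liero, A. Mielke, G. Savaré, Optimal entropy-transport problems and a new Hellinger–Kantorovich distance between positive measures, *Invent. Math.* 211 (2018).
- [LV] J. Lott, C. Villani, Ricci curvature for metric-measure spaces via optimal transport, *Ann. of Math.* 169 (2009).
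- [M] A. Martin, Curvature condition on the Wasserstein space over a closed Riemannian manifold, arXiv:2611.20989.
- [RS] M.-K. von Renesse, K.-T. Sturm, Entropic measure and Wasserstein diffusion, *Ann. Probab.* 37 (2009).
- [RW] P. Ren, F.-Y. Wang, Ornstein–Uhlenbeck type processes on Wasserstein spaces, *Stochastic Process. Appl.* (2024).
- [S06] K.-T. Sturm, On the geometry of metric measure spaces I, *Acta Math.* 196 (2006).
- [S24] K.-T. Sturm, Wasserstein diffusion on multidimensional spaces, arXiv:2401.12721.
- [V] C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
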